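\documentclass[11pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Conservation laws, conjugate hypersurfaces\\ and tangent hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ferapontov's theorem that the hypersurfaces conjugate
to the congruence
$$
y^i=u^i\,y^0-f^i(u), \qquad i=1,\dots,n,
$$
are cut out by the equations $y^0=g/h$, where $h_t=g_x$ runs over the
conservation laws of the system
$$
u^i_t=f^i(u)_x.
$$
The two properties in question are expressed by second-order equations with
proportional leading terms, and both hold for hyperplanes. Since every
hypersurface has a tangent hyperplane, the lower-order terms must agree, and
there is no need to compute them. The argument extends to systems which are
not hyperbolic.

In the Appendix it is applied to Ribaucour congruences of spheres.

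\bigskip

Subj. Class.: Differential Geometry, Partial Differential Equations.
\end{abstract}

\section{Conservation laws and line congruences}

Let
\begin{equation}
u^i_t=f^i(u)_x, \qquad i=1,\dots,n,
\label{sys}
\end{equation}
be a strictly hyperbolic system: the matrix $v=(\partial f^i/\partial u^j)$
has $n$ distinct real eigenvalues $\lambda^i(u)$. We write $\xi_i$ for its
eigenvector fields and $L_i$ for differentiation along $\xi_i$. All functions
are smooth, and $u$ ranges over a simply connected domain (on other domains
the statements hold locally, see Remark 3). There is no summation over $i$
or $j$.

A density $h(u)$ and a flux $g(u)$ form a conservation law $h_t=g_x$ of
(\ref{sys}) when $dg=dh\circ v$, that is, when
\begin{equation}
L_ig=\lambda^iL_ih, \qquad i=1,\dots,n.
\label{law}
\end{equation}
Put
$$
{\bf U}=(1,u^1,\dots,u^n), \qquad {\bf F}=(0,f^1,\dots,f^n).
$$
System (\ref{sys}) reads ${\bf U}_t={\bf F}_x$, so any constant covector
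${\bf a}$ and any constant $c$ give a conservation law
\begin{equation}
h={\bf a}\cdot{\bf U}, \qquad g={\bf a}\cdot{\bf F}+c.
\label{triv}
\end{equation}

The congruence of system (\ref{sys}) consists of the lines
\begin{equation}
{\bf y}=y^0\,{\bf U}(u)-{\bf F}(u)
\label{cong}
\end{equation}
in the affine space $A^{n+1}$ of points ${\bf y}=(y^0,\dots,y^n)$. This
construction is due to Agafonov and Ferapontov \cite{AF}; later developments
are reviewed in \cite{Ag}. The points $y^0=\lambda^i(u)$ of a line are its
focal points. A function $\varphi(u)$, everywhere different from
$\lambda^1,\dots,\lambda^n$, selects a non-focal point on each line, and these
points form a hypersurface $M^n$ with the radius-vector
\begin{equation}
{\bf r}=\varphi\,{\bf U}-{\bf F}.
\label{r}
\end{equation}
It is called conjugate to the congruence if
$$
L_iL_j{\bf r}\in TM^n \quad \mbox{for all } i\ne j.
$$
For the classical case $n=2$ see \cite{Eis}, chapter 1.

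\section{Conjugate hypersurfaces. Comparison with the tangent hyperplane}

The following result is Theorem 1 of \cite{Fer}, where it underlies the
geometric construction of the L\'evy transformations. Riemann invariants are
not assumed to exist.

\begin{theorem}
Hypersurface (\ref{r}) is conjugate to congruence (\ref{cong}) if and only if
system (\ref{sys}) has a conservation law $h_t=g_x$, with $h$ nowhere zero,
such that $\varphi=g/h$.
\end{theorem}

\centerline{Proof:}

\medskip

For $g=\varphi h$, equations (\ref{law}) become
\begin{equation}
d\ln|h|=\omega, \qquad \mbox{where} \quad
\omega(\xi_i)=\frac{L_i\varphi}{\lambda^i-\varphi}.
\label{omega}
\end{equation}
By the Poincar\'e lemma, the required conservation law exists if and only if
the 1-form $\omega$ is closed.

The Jacobian of the map $(y^0,u)\mapsto{\bf y}$ given by (\ref{cong}) is
$\det(y^0-v)$, so $(y^0,u)$ are local coordinates in $A^{n+1}$ near any
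non-focal point. In these coordinates the lines are $u={\rm const}$, and $M^n$
is the graph $y^0=\varphi(u)$. In particular,
${\bf U},L_1{\bf r},\dots,L_n{\bf r}$ is a frame.

Fix $i\ne j$, and single out the second derivatives of $\varphi$ in
$L_iL_j{\bf r}$ and in
$d\omega(\xi_i,\xi_j)=L_i\,\omega(\xi_j)-L_j\,\omega(\xi_i)
-\omega([\xi_i,\xi_j])$.
Neither the above frame nor $L_iL_j\varphi-L_jL_i\varphi$ contains such
derivatives. Therefore
\begin{equation}
L_iL_j{\bf r}=(L_iL_j\varphi+P)\,{\bf U} \ \ {\rm mod}\ TM^n,
\qquad
d\omega(\xi_i,\xi_j)=\kappa\,(L_iL_j\varphi+Q),
\label{PQ}
\end{equation}
where
$$
\kappa=\frac{1}{\lambda^j-\varphi}-\frac{1}{\lambda^i-\varphi}\ne0,
$$
and $P$, $Q$ are functions of $(u,\varphi,d\varphi)$ which are the same for
all hypersurfaces. It suffices to show that $P=Q$.

Let ${\bf a}\cdot{\bf y}=c$ be the hyperplane tangent to $M^n$ at an arbitrary
point $u=u_0$. There ${\bf a}\cdot{\bf U}\ne0$, so near this point the
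hyperplane is the graph of
$$
\varphi_0=\frac{{\bf a}\cdot{\bf F}+c}{{\bf a}\cdot{\bf U}}.
$$
Both expressions (\ref{PQ}) vanish for $\varphi_0$. The first does so because
all derivatives of the radius-vector of a hyperplane are parallel to it, the
second because $\varphi_0$ is the ratio $g/h$ of conservation law
(\ref{triv}). As the two graphs are tangent, $\varphi_0=\varphi$ and
$d\varphi_0=d\varphi$ at $u_0$, so replacing $\varphi$ by $\varphi_0$ changes
neither $P$ nor $Q$ at this point. Hence, at $u_0$,
$$
P=-L_iL_j\varphi_0=Q.
$$
This proves the theorem.

\bigskip

{\bf Remark 1}. The proof in \cite{Fer} also starts from (\ref{omega}), but
then finds $P$ and $Q$ explicitly. It introduces the structure functions of
the frame $\xi_i$ and derives a linear second-order system for the densities
and a nonlinear one for $\varphi$ (equations (3) and (5) there). The first is
substituted into $L_iL_j{\bf r}$, the result is reduced modulo $TM^n$, and it
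is then matched term by term with the second. The tangent hyperplane replaces
all these calculations.

Two ingredients of our argument occur in \cite{Fer} in other roles. The
correspondence between conservation laws (\ref{triv}) and hyperplanes is noted
after the theorem, as a degenerate case (sect.~4, Remark 2). The device of
identifying two systems through their common solutions is applied in sect.~2
to the linear equations for the densities of commuting flows.

\medskip

{\bf Remark 2}. Another route to Theorem 1 goes through affine differential
geometry. A transversal field ${\bf U}$ along $M^n$ determines a second
fundamental form $b$, a shape operator $S$ and a 1-form $\tau$ by
\begin{equation}
\frac{\partial^2{\bf r}}{\partial u^k\partial u^l}=b_{kl}\,{\bf U}
\ \ {\rm mod}\ TM^n, \qquad
d{\bf U}=-d{\bf r}\circ S+\tau\,{\bf U}.
\label{GW}
\end{equation}
Among the compatibility conditions of (\ref{GW}) is the Ricci equation
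\begin{equation}
d\tau(X,Y)=b(X,SY)-b(SX,Y),
\label{Ricci}
\end{equation}
see \cite{NS}, chapter II; for the meaning of the exactness of $\tau$ for a
congruence in 3-space see \cite{CG}, sect.~2. In our case
$S=(v-\varphi)^{-1}$ and $\tau=\omega$, so (\ref{Ricci}) is the identity
$P=Q$ in another notation. To quote it would only move the calculation
elsewhere. The proof above does not use it; in fact, in sect.~3 the tangent
hyperplane yields (\ref{Ricci}) as well.

\medskip

{\bf Remark 3}. By (\ref{omega}), a conjugate hypersurface determines its
conservation law up to a constant factor:
$$
h=\exp\int\omega, \qquad g=\varphi h.
$$
The topology of the domain enters only through this quadrature, and it cannot
be ignored. For example, let $f=(u^1,-u^2)$ on a thin neighbourhood of the
boundary of the unit square. Locally,
$h=\alpha(u^1)+\beta(u^2)$, $g=\alpha(u^1)-\beta(u^2)$ is a conservation law.
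Go round the square counterclockwise, starting at the origin with
$\alpha=\beta=1$. Let $\alpha$ grow to $2$ in the middle of the bottom side,
let $\beta$ grow to $2$ in the middle of the right side, and keep both
constant otherwise. Then $\varphi=g/h$ is single-valued, $|\varphi|<1$, and
the hypersurface is conjugate, but $h$ comes back doubled.

\section{Systems without the hyperbolicity assumption}

Now let the matrix $v$ be arbitrary, and let $\det(v-\varphi)\ne0$. As before,
$M^n$ is a graph in the coordinates $(y^0,u)$, so its second fundamental form
$b$ is defined by the first of equations (\ref{GW}). For a strictly hyperbolic
system, conjugacy means that $b(\xi_i,\xi_j)=0$ for $i\ne j$, which is the
same as
\begin{equation}
b(vX,Y)=b(X,vY) \quad \mbox{for all } X,\,Y.
\label{sym}
\end{equation}
This condition makes sense without eigenvectors.

\begin{theorem}
For any system (\ref{sys}), a hypersurface (\ref{r}) with
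$\det(v-\varphi)\ne0$ satisfies (\ref{sym}) if and only if $\varphi=g/h$ for a
conservation law $h_t=g_x$ with $h$ nowhere zero.
\end{theorem}

\centerline{Proof:}

\medskip

Put $S=(v-\varphi)^{-1}$ and $\omega=d\varphi\circ S$. The equation
$d(\varphi h)=dh\circ v$ is again $d\ln|h|=\omega$, and is solvable if and
only if $d\omega=0$. Let $\varphi''$ be the Hessian of $\varphi$ in the
variables $u$. Up to functions of $(u,\varphi,d\varphi)$, the form $b$ equals
$\varphi''$, while $d\omega(X,Y)$ equals $\varphi''(X,SY)-\varphi''(SX,Y)$.
Hence, for fixed vectors $X$, $Y$, the expression
$$
d\omega(X,Y)-b(X,SY)+b(SX,Y)
$$
depends on $(u,\varphi,d\varphi)$ only. At any given point it can therefore be
evaluated on the tangent hyperplane, for which $d\omega=0$ and $b=0$, so it
vanishes. Thus $\omega$ is closed if and only if $b(X,SY)=b(SX,Y)$ for all
$X$, $Y$. Replacing $X$, $Y$ by $(v-\varphi)X$, $(v-\varphi)Y$ turns this into
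(\ref{sym}), which proves the theorem.

\section{Appendix: Application to congruences of spheres}

Let ${\bf r}(u)$ now be a hypersurface in the Euclidean space $E^{n+1}$ with
the unit normal ${\bf n}$, pairwise distinct principal curvatures $k^i$ and
principal directions $\xi_i$:
$$
L_i{\bf n}=k^iL_i{\bf r}.
$$
Its shape operator $w$ defines the system $u_t=w(u)\,u_x$, whose conservation
laws are the solutions of $L_ig=k^iL_ih$.

Consider the tangent spheres with the radii $R(u)\ne0$ and the centres
${\bf z}={\bf r}-R\,{\bf n}$, where $1-Rk^i\ne0$ for all $i$. Since
\begin{equation}
L_i{\bf z}+(L_iR)\,{\bf n}=(1-Rk^i)\,L_i{\bf r},
\label{z}
\end{equation}
the centres form a hypersurface transversal to ${\bf n}$. Let ${\bf N}$ be its
unit normal, so that ${\bf n}\cdot{\bf N}\ne0$. The envelope of the spheres
consists of the points ${\bf z}+R\,{\bf m}$ with $|{\bf m}|=1$ and
${\bf m}\cdot d{\bf z}=-dR$. One solution is ${\bf m}={\bf n}$. The other is
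its reflection in ${\bf N}^\perp$, and gives the second sheet
$$
\tilde{\bf r}={\bf z}+R\,\tilde{\bf n}, \qquad
\tilde{\bf n}={\bf n}-2({\bf n}\cdot{\bf N})\,{\bf N},
$$
which we assume to be immersed. The spheres form a Ribaucour congruence if the
directions $\xi_i$ are principal on this sheet too.

The next statement is announced without proof in \cite{Fer}, Theorem 4. For
related descriptions of Ribaucour transformations in any dimension see
\cite{CFT}, \cite{DT} and \cite{Ge}; in the last paper the criterion is also
the closedness of a 1-form. We include the result as a second illustration of
the method.

\begin{theorem}
Under the above assumptions, the spheres form a Ribaucour congruence if and
only if $R=h/g$ for a conservation law $h_t=g_x$ of the system
$u_t=w(u)\,u_x$, with $g$ nowhere zero.
\end{theorem}

\centerline{Proof:}

\medskip

We first pass to the hypersurface of centres, a reduction which is classical
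for $n=2$. The vectors ${\bf e}_i=L_i{\bf z}+(L_iR)\,\tilde{\bf n}$ are the
reflections of vectors (\ref{z}), so they form an orthogonal basis of
$\tilde{\bf n}^\perp$. Since
$L_i\tilde{\bf r}={\bf e}_i+R\,L_i\tilde{\bf n}\ne0$, the direction $\xi_i$ is
principal on the second sheet if and only if $L_i\tilde{\bf n}$ is a multiple
of ${\bf e}_i$. For $j\ne i$ we have $L_i{\bf n}\cdot L_j{\bf z}=0$ by
(\ref{z}), and hence
$$
L_i\tilde{\bf n}\cdot{\bf e}_j=L_i\tilde{\bf n}\cdot L_j{\bf z}
=-2({\bf n}\cdot{\bf N})\,L_i{\bf N}\cdot L_j{\bf z}
=2({\bf n}\cdot{\bf N})\,{\bf N}\cdot L_iL_j{\bf z}.
$$
So the Ribaucour property means that ${\bf N}\cdot L_iL_j{\bf z}=0$ for
$i\ne j$.

On the other hand, $h=Rg$ and $g$ form a conservation law if and only if
$d\ln|g|=\omega$, where now $\omega(\xi_i)=k^iL_iR/(1-Rk^i)$. As in
(\ref{PQ}),
\begin{align*}
{\bf N}\cdot L_iL_j{\bf z}&=-({\bf n}\cdot{\bf N})\,(L_iL_jR+P),\\
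d\omega(\xi_i,\xi_j)&=\frac{k^j-k^i}{(1-Rk^i)(1-Rk^j)}\,(L_iL_jR+Q),
\end{align*}
with $P$, $Q$ depending on $(u,R,dR)$ only. Near any of the centres, the map
$(R,u)\mapsto{\bf r}-R\,{\bf n}$ defines local coordinates in $E^{n+1}$. In
these coordinates a hyperplane ${\bf a}\cdot{\bf y}=c$ tangent to the
hypersurface of centres is the graph of
$$
R_0=\frac{{\bf a}\cdot{\bf r}-c}{{\bf a}\cdot{\bf n}}.
$$
The numerator and the denominator are the density and the flux of a
conservation law, so both left-hand sides vanish for $R_0$. At the point of
tangency this gives $P=-L_iL_jR_0=Q$, and the theorem follows.

\end{document}
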